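\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title{Tight Bounds for Sparsifying Manifold-Valued Dirichlet Energies}
\author{Claude}
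\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spectral sparsifier of a graph is a sparse reweighted subgraph that approximately preserves the energy $\sum_{uv} w_{uv}\, d(f(u),f(v))^2$ of every map $f$ into Euclidean space. Batson, Spielman and Srivastava showed that $O(n)$ edges suffice. In 2011, Naor posed the problem of sparsifying this energy for non-Euclidean targets.

We settle the problem for Hadamard manifolds of unrestricted dimension. With $n^{1+1/k}$ edges, the best approximation factor that can be guaranteed is $\Theta(k^2)$, for all $1\le k\le \log n/(16\log\log n)$. Thus a large constant factor $Q$ costs $n^{1+\Theta(1/\sqrt Q)}$ edges. One subgraph achieves the upper bound for all Hadamard manifolds at once, and the lower bound already holds for the manifold of positive definite matrices.

We also show that uniform convexity does not give near-linear sparsifiers. For every $q>2$, there is a Banach space with an unconditional basis, satisfying the Clarkson inequality of $L_q$, for which every constant approximation factor requires $n\cdot\exp((\log n)^{\Omega(1)})$ edges.

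In both settings, bounded-degree expanders sparsify the complete graph. Nonlinear spectral gaps therefore do not imply nonlinear sparsification. The lower bounds use random subgraphs of the noisy hypercube and graph lifts built from Reed--Muller codes. The upper bound combines a covering lemma for Hadamard manifolds with a counting bound.
\end{abstract}

\section{Introduction}

\subsection{Background}

Graph sparsification replaces a graph by a much smaller one with nearly the same behavior. Bencz\'ur and Karger~\cite{BK96} showed that a near-linear number of edges can preserve all cuts, and Spielman and Teng~\cite{ST11} extended this to the Laplacian quadratic form. Batson, Spielman and Srivastava~\cite{BSS12} then proved that $O(n/\eps^2)$ edges preserve this form up to a factor $1+\eps$.

The Laplacian form has an analogue in every metric space. Given a weighted graph $G=(V,E,w)$ and a map $f$ from $V$ to a metric space $(X,d)$, the \emph{Dirichlet energy} of $f$ is
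\[
  \cE_G(f):=\sum_{e=\{u,v\}\in E} w_e\, d(f(u),f(v))^2 .
\]
In the section ``Nonlinear notions of sparsification'' of his Bourbaki survey, Naor~\cite{Nao12} posed the problem of approximating such energies by sparse graphs, up to a constant factor, in non-Euclidean geometries. He pointed out that the linear algebra of \cite{BSS12} does not seem to help.

The special case where $G$ is complete is essentially the theory of nonlinear spectral gaps (see \cite{MN14}). Two families of targets are central to that theory. The first consists of \emph{Hadamard manifolds}, the complete, simply connected Riemannian manifolds of nonpositive sectional curvature. These include hyperbolic spaces and the space of positive definite matrices, and they are the classical targets for discrete harmonic maps~\cite{Wan00,IN05}. The second consists of uniformly convex Banach spaces.

For complete graphs, these targets behave much like Euclidean space. Every expander sparsifies the complete graph for all Hadamard manifolds, with a factor that depends on neither dimension nor curvature~\cite{Wan00,Gro03}. Super-expanders do the same for each uniformly convex space~\cite{Laf08,MN14}. For general graphs, the available methods leave a large gap:
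\begin{enumerate}
\item Expander decompositions reduce a graph to pieces with spectral gap $1/\mathrm{polylog}(n)$, so combining them with Poincar\'e inequalities loses a polylogarithmic factor. General sparsification theorems such as \cite{JLLS23} give sizes that grow with the dimension of the target.
\item Cones over graphs of large girth~\cite{Gro03,Kon12} give obstructions for \emph{singular} spaces of nonpositive curvature. But these cones violate the Poincar\'e inequality for expanders, so they cannot be placed in Hadamard manifolds.
\end{enumerate}
As far as we know, no superlinear lower bound for arbitrary constant factors has been published for either family. This leaves the following question.
\begin{center}
\emph{If expanders sparsify the complete graph for a given geometry,\\ how well can all other graphs be sparsified?}
\end{center}

\subsection{Our Results}

\begin{definition}
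Let $\cX$ be a class of metric spaces. A reweighted subgraph $H$ of $G$ is an \emph{$\cX$-sparsifier of quality $Q$} if
\[
\cE_G(f)\le \cE_H(f)\le Q\cdot\cE_G(f)\qquad\text{for all } X\in\cX \text{ and all } f:V\to X.
\]
\end{definition}

\paragraph{Hadamard Manifolds}
Our main theorem determines the tradeoff between size and quality.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large and let $1\le k\le \log n/(16\log\log n)$.
\begin{enumerate}
\item Every weighted graph on $n$ vertices has a sparsifier for the class of Hadamard manifolds with at most $n^{1+1/k}$ edges and quality $O(k^2)$.
\item There is an unweighted graph on $n$ vertices for which every such sparsifier with at most $n^{1+1/k}$ edges has quality $\Omega(k^2)$. This holds even if the only target is the manifold of positive definite matrices of one suitable size.
\end{enumerate}
The implied constants are absolute.
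\end{theorem}

In particular, for a sufficiently large constant $Q$, the worst-case size at quality $Q$ is $n^{1+\Theta(1/\sqrt Q)}$. With $n\log^A n$ edges, for any fixed $A\ge16$, the best quality is $\Theta_A((\log n/\log\log n)^2)$. By comparison, flat manifolds admit quality $1+\eps$ with $O(n/\eps^2)$ edges.

\paragraph{Uniformly Convex Spaces}
Near-linear sparsification also fails for normed spaces whose convexity is almost Euclidean.

\begin{theorem}\label{thm:banach}
For every $q>2$, there is a Banach space $X$ with a $1$-unconditional basis that satisfies Clarkson's inequality
\begin{equation}\label{eq:clarkson}
\Big\|\frac{x+y}{2}\Big\|^q+\Big\|\frac{x-y}{2}\Big\|^q\le\frac{\|x\|^q+\|y\|^q}{2}
\end{equation}
(so $X$ is uniformly convex) and has the following properties.
\begin{enumerate}
\item The complete graph on $n$ vertices has an $X$-sparsifier of quality $64$ with $O_q(n)$ edges.
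\item For every $Q\ge2$, there are $c=\Omega_q(1/\log Q)$ and arbitrarily large graphs, on $n$ vertices, whose $X$-sparsifiers of quality $Q$ all have at least $n\cdot\exp((\log n)^c)$ edges.
\end{enumerate}
\end{theorem}

We do not know whether the size bound in Theorem~\ref{thm:banach} is tight. In both settings, near-linear size at constant quality remains impossible if the subgraph is replaced by an arbitrary data structure (Remark~\ref{rem:sketch}).

\subsection{Technical Overview}

\subsubsection{Stretching Edges Independently}

Both lower bounds construct a graph with many edges in which \emph{any} chosen set of edges can be made $K$ times longer than the rest. Given a sparse subgraph, we first stretch its edges and then stretch all the other edges. Each test loses a factor of order $K^2$, so the quality is $\Omega(K^4)$.

For manifolds, we start with a graph on the Euclidean sphere that has degree $n^{\Omega(1/K^2)}$ and edges of length $O(1/K)$. Each edge is a bridge within a spherical cap of constant radius around it. We place the sphere among the diagonal matrices. To stretch an edge, we apply a shear to the vertices on one side of the bridge. The shear moves the center of the cap a long way, but barely moves points near or beyond its boundary. All the shears commute, so we can apply any collection of them together.

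For normed spaces, we need a stronger object: a random cut such that cutting one edge rarely cuts any other given edge. Lifts of graphs of large girth with fiber $\F_2^E$, as in \cite{AGS12,Ost12}, provide such cuts but have exponentially many vertices. We replace the fiber by its quotient by a Reed--Muller code, as in the short code of Barak et al.~\cite{BGH15}. The base graph is defined by quadratic maps, and this keeps distinct points of a fiber far apart.

\subsubsection{Sandwiching the Long Edges}

The energy of $f$ is determined by the weight of the edges longer than $r$, as $r$ varies. Our lower bound shows that these edge sets can be arbitrary, so a union bound over them must fail. Instead, we sandwich each of them between two sets from a small family. Brakensiek, Guruswami and Putterman~\cite{BGP25} use sandwiching to overcome the failure of a counting bound for CSPs. Here the two ends of the sandwich correspond to lengths that differ by a factor $O(\sqrt k)$.

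The small family comes from a covering lemma. Among any $s$ points in a Hadamard manifold, the pairs at distance at most $r$ can be covered by clusters of diameter $O(r\sqrt k)$ and total size about $s^{1+1/k}$. This is the tradeoff known for Euclidean spanners~\cite{HIS13}. We derive it from a Poincar\'e inequality, in the spirit of \cite{ANNRW18}. Reweighting by a Perron eigenvector avoids the quadratic loss of Cheeger's inequality and gives the optimal dependence on $k$.

\subsection{Open Questions}

\begin{enumerate}
\item Can the lower bound of Theorem~\ref{thm:banach} be raised to $n^{1+c}$ for a space obtained, like ours, by interpolation with Hilbert space?
\item Do the Schatten classes $S_p$, for $1\le p<\infty$, admit near-linear sparsifiers of constant quality?
\item How does the tradeoff in Theorem~\ref{thm:main} change when the dimension is bounded? We make no attempt to keep the dimension small.
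\end{enumerate}

\subsection*{Outline}
Section~\ref{sec:prelim} collects the basic tools. Section~\ref{sec:manifold} proves Theorem~\ref{thm:main}, and Section~\ref{sec:banach} proves Theorem~\ref{thm:banach}. These last two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural unless a base is shown. Given a map $f$, the \emph{length} of an edge $\{u,v\}$ is $d(f(u),f(v))$. In an unweighted multigraph, $\vol(U)$ is the sum of the degrees of the vertices in $U$. Multigraphs have no loops. The \emph{spectral gap} of a reversible Markov chain is one minus its second largest eigenvalue, and the gap of a multigraph is that of its simple random walk.

We write $\cP_N$ for the positive definite $N\times N$ real matrices, with the metric
\[
d(A,B)=\Big(\sum_i\log^2\lambda_i(A^{-1}B)\Big)^{1/2}.
\]
This is a Hadamard manifold, and $A\mapsto gAg^{\mathsf T}$ is an isometry for every invertible $g$ \cite[Chapter~6]{Bha07}. Put
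\[
|g|:=d(I,gg^{\mathsf T})=2\Big(\sum_i\log^2\sigma_i(g)\Big)^{1/2},
\]
where the $\sigma_i(g)$ are the singular values. Then $d(gg^{\mathsf T},hh^{\mathsf T})=|g^{-1}h|$, $|g^{-1}|=|g|$, and $|gh|\le|g|+|h|$.

\subsection{Concentration and Poincar\'e Inequalities}

\begin{fact}\label{fact:chernoff}
If $Z$ is binomial with mean $\mu$ and $a\ge0$, then each of the events $Z\ge2\mu+a$ and $Z\le\mu/2-a$ has probability at most $2^{-a}$.
\end{fact}

This follows from Markov's inequality, since $\mathbb E\,2^{Z}\le e^{\mu}$ and $\mathbb E\,2^{-Z}\le e^{-\mu/2}$. The next fact is also well known~\cite{Wan00,Gro03,IN05}. It is the only property of Hadamard manifolds that our upper bound uses.

\begin{fact}\label{fact:poincare}
Let $\mu$ be a symmetric probability measure on $V\times V$ with positive marginal $\pi$, and suppose that the associated Markov chain has spectral gap at least $\gamma>0$. For every map $f$ from $V$ to a Hadamard manifold, there is a point $o$ with
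\[
\sum_u\pi(u)\,d(f(u),o)^2\le\frac1{2\gamma}\sum_{u,v}\mu(u,v)\,d(f(u),f(v))^2 .
\]
\end{fact}

\begin{proof}
Let $o$ minimize the left side, and put $x_u=\exp_o^{-1}f(u)$. The first-order condition gives $\sum_u\pi(u)x_u=0$. We have $\|x_u\|=d(f(u),o)$, and nonpositive curvature gives $\|x_u-x_v\|\le d(f(u),f(v))$. Now apply the Euclidean Poincar\'e inequality to the vectors $x_u$.
\end{proof}

\subsection{Shattered Graphs}

\begin{definition}
Let $K\ge2$. An unweighted graph $G=(V,E)$ is \emph{$K$-shattered} by a metric space $X$ if for every $S\subseteq E$ there are $f_S:V\to X$ and $\ell_S>0$ such that edges outside $S$ have length at most $\ell_S$, and edges in $S$ have length in $[K\ell_S,4K\ell_S]$.
\end{definition}

\begin{lemma}\label{lem:shatter}
Suppose that $G$ has $m\ge1$ edges and is $K$-shattered by $X$. Then every $X$-sparsifier of $G$ with at most $m/K^2$ edges has quality at least $K^4/34$.
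\end{lemma}

\begin{proof}
Let the sparsifier have edge set $S$, total weight $W$ and quality $Q$. Applying $\cE_G\le\cE_H$ to $f_{E\setminus S}$ gives $(m/2)K^2\le W$. Applying $\cE_H\le Q\,\cE_G$ to $f_S$ gives $WK^2\le Q(m+16K^2|S|)\le17Qm$. Combine the two inequalities.
\end{proof}

\begin{remark}\label{rem:sketch}
Shattering also limits data structures. Assume $m\ge K^4$. Put $j=\lceil K^2\rceil$, and form $b=\lfloor m/j\rfloor$ disjoint blocks of $j$ edges. By a Chernoff bound and greedy selection, there are at least $e^{b/(3j)}$ transversals of the blocks, any two of which share at most $2b/j$ edges. For distinct such transversals $S,S'$, viewed as graphs,
\[
\cE_S(f_S)\ge bK^2\ell_S^2\qquad\text{and}\qquad \cE_{S'}(f_S)\le33b\,\ell_S^2 .
\]
So any encoding of these graphs that determines all energies up to a factor less than $K^2/33$ needs $\Omega(m/K^4)$ bits.
\end{remark}

\section{Sparsifiability over Hadamard Manifolds}\label{sec:manifold}

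We prove the following version of the main theorem.

\begin{theorem}\label{thm:manifold}
Let $n\ge16$ and $k\ge1$.
\begin{enumerate}
\item Every weighted graph on $n$ vertices has a sparsifier for the class of Hadamard manifolds with $O(k\,n^{1+1/k}\log^6n)$ edges and quality $O(k^2)$.\label{item:upper}
\item If $k^k\le n$, there are an unweighted graph on $n$ vertices and an integer $N$ such that every $\cP_{2N}$-sparsifier with at most $n^{1+1/k}$ edges has quality $\Omega(k^2)$.\label{item:lower}
\end{enumerate}
\end{theorem}

In the range of Theorem~\ref{thm:main}, we have $k^k\le n$ and $n^{1/(2k)}\ge\log^8n$. So Theorem~\ref{thm:main} follows from Item~\ref{item:lower}, together with Item~\ref{item:upper} applied to $2k$.

\subsection{Proof of the Lower Bound}

Fix $K\ge3$ and put $\eps=1/(48K)^2$. Let $D$ be an integer with $\beta:=e^{-\eps D/8}\le1/4$, and let $V=\{-1,1\}^D$. For $u\in V$, define a unit vector and a cap by
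\[
\xi_u:=u/\sqrt D,\qquad B_u:=\{v\in V:\ip{\xi_u}{\xi_v}>1/2\}.
\]
For a pair $e$ of vertices, let $a(e)$ be its lexicographically smaller element. Call the pair \emph{close} if its Hamming distance lies in $[1,4\eps D]$. If $\{u,v\}$ is close, then
\begin{equation}\label{eq:close}
\|\xi_u-\xi_v\|^2\le16\eps\qquad\text{and}\qquad|\ip{\xi_a}{\xi_u-\xi_v}|\le8\eps\le1/8\quad\text{for all }a\in V.
\end{equation}
In particular, $v\in B_u$.

\begin{claim}\label{clm:bridges}
There is a graph $G$ on $V$ with at least $2^D/(20\beta)$ edges in which every edge $e$ is a close pair and is a bridge of the induced subgraph $G[B_{a(e)}]$.
\end{claim}

\begin{proof}
Let $P$ be the transition matrix that flips each coordinate independently with probability $\eps$. It is positive semidefinite. The hypercontractive inequality \cite[Chapter~9]{OD14} states that $\ip{g}{Pg}\le\|g\|_{2-2\eps}^2$ with respect to the uniform probability measure. By Hoeffding's inequality, each cap $B$ has measure at most $e^{-D/8}$. So for $g$ supported on $B$, H\"older's inequality gives
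\[
\ip{g}{Pg}\le(e^{-D/8})^{\eps/(1-\eps)}\|g\|_2^2\le\beta\|g\|_2^2.
\]
Thus the principal submatrix $P_B$ has operator norm at most $\beta$, and so its entries are at most $\beta$.

Put $\Delta=1/(4\beta)$. Include each close pair $\{u,v\}$ independently with probability $\Delta P(u,v)\le1/4$. One step of $P$ flips more than $4\eps D$ coordinates with probability at most $1/4$, and flips none with probability at most $\beta\le1/4$. Hence the expected number of included pairs is at least $2^D\Delta/4$.

Call a close pair $e=\{u,v\}$ \emph{bad} if the included pairs contain a simple path of length at least two from $u$ to $v$ inside $B=B_{a(e)}$. This event is independent of whether $e$ is included, and its probability is at most
\[
\sum_{j\ge2}\Delta^j(P_B^j)(u,v)\le\sum_{j\ge2}4^{-j}=\frac1{12}.
\]
Let $G$ consist of the included pairs that are not bad. Its expected number of edges is at least $2^D\Delta/5=2^D/(20\beta)$, so some outcome has at least this many.
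\end{proof}

Next, we choose the vectors that will index the rows and columns of our matrices.

\begin{claim}\label{clm:gauss}
There are $y_1,\dots,y_N\in\R^D$, not necessarily distinct, with the following properties.
\begin{enumerate}
\item $\sum_i\ip{y_i}{x}^2\le2N\|x\|^2$ for all $x\in\R^D$.
\item For every $a\in V$, there is an $N\times N$ partial permutation matrix $\Pi_a$ with at least $N/2$ ones, each at a position $(i,j)$ with $y_i-y_j=\xi_a$.
\end{enumerate}
\end{claim}

\begin{proof}
For a large integer $R$, take each point $y$ of the lattice $(R\sqrt D)^{-1}\Z^D$ with multiplicity $\nu(y)=\lfloor Re^{-\|y\|^2/2}\rfloor$. This is a finite list, and the lattice contains every $\xi_a$. To form $\Pi_a$, for each $y$ match $\min\{\nu(y+\xi_a),\nu(y)\}$ rows labeled $y+\xi_a$ to columns labeled $y$.

Let $R\to\infty$, and write $\varphi$ for the standard Gaussian density on $\R^D$. By dominated convergence of Riemann sums, $\frac1N\sum_iy_iy_i^{\mathsf T}\to I$. Likewise, the number of ones in $\Pi_a$, divided by $N$, tends to
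\[
\int\min\{\varphi(y+\xi_a),\varphi(y)\}\,dy=\Pr\big[|\mathcal N(0,1)|\ge1/2\big]>0.6 .
\]
Since $V$ is finite, every large enough $R$ works.
\end{proof}

\begin{proposition}\label{prop:spd}
The graph $G=(V,E)$ of Claim~\ref{clm:bridges} is $K$-shattered by $\cP_{2N}$.
\end{proposition}

\begin{proof}
For $e\in E$, let $t_e:V\to\{0,1\}$ be the indicator of the component of $a(e)$ in $G[B_{a(e)}]-e$. Since $e$ is a bridge there, $t_e$ differs on the endpoints of $e$. If $t_e$ differs on the endpoints of another edge, then that edge has an endpoint outside $B_{a(e)}$. By \eqref{eq:close},
\begin{equation}\label{eq:far}
\{u,v\}\in E\setminus\{e\}\ \text{ and }\ t_e(u)\ne t_e(v)\quad\Longrightarrow\quad\ip{\xi_{a(e)}}{\xi_u}\le5/8 .
\end{equation}

For an $N\times N$ matrix $Z$, write $U(Z)=\left(\begin{smallmatrix}I&Z\\0&I\end{smallmatrix}\right)$, so that $U(Z)U(Z')=U(Z+Z')$. Fix $S\subseteq E$, and let $s>0$ be a parameter that tends to infinity while everything else stays fixed. Define
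\[
A_u=\diag\big(e^{-s\ip{y_i}{\xi_u}}\big)_{i\le N},\qquad
R_u=\exp(-3s/4)\sum_{e\in S}t_e(u)\,\Pi_{a(e)},
\]
and put $g_u=U(R_u)\diag(A_u,A_u)$ and $f_S(u)=g_ug_u^{\mathsf T}$.

Consider an edge $e_0=\{u,v\}$ with $u=a(e_0)$. Its length is $|g_u^{-1}g_v|$. The second property in Claim~\ref{clm:gauss} gives $A_u^{-1}\Pi_aA_u=\exp(s\ip{\xi_a}{\xi_u})\,\Pi_a$. Therefore $g_u^{-1}g_v=U(Z)\,T$, where $T=\diag(A_u^{-1}A_v,A_u^{-1}A_v)$ and
\[
Z=\sum_{e\in S}\big(t_e(v)-t_e(u)\big)\exp\Big(s\big(\ip{\xi_{a(e)}}{\xi_u}-\tfrac34\big)\Big)\,\Pi_{a(e)} .
\]
By \eqref{eq:far}, every term with $e\ne e_0$ tends to zero. So $Z=Z_0+Z_1$, where $Z_1\to0$ and
\[
Z_0=\begin{cases}-\exp(s/4)\,\Pi_u&\text{if }e_0\in S,\\0&\text{otherwise.}\end{cases}
\]
Since $|U(Z_1)|\to0$, the length of $e_0$ differs from $|U(Z_0)|$ by at most $|T|+o(1)$.

Put $\tau=2s\sqrt{2N}$. By \eqref{eq:close} and the first property in Claim~\ref{clm:gauss},
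\[
|T|=2s\Big(2\sum_i\ip{y_i}{\xi_u-\xi_v}^2\Big)^{1/2}\le\tau\sqrt{32\eps}<\frac{0.12\,\tau}{K}.
\]
If $e_0\notin S$, its length is therefore at most $\tau/(8K)$ for large $s$.

If $e_0\in S$, let $\rho\in[N/2,N]$ be the rank of $\Pi_u$. After permuting coordinates, $U(Z_0)$ is the direct sum of an identity matrix and $\rho$ copies of $\left(\begin{smallmatrix}1&-\exp(s/4)\\0&1\end{smallmatrix}\right)$. Each copy has singular values $\exp(\pm(s/4+o(1)))$. Hence
\[
|U(Z_0)|=\Big(\tfrac14\sqrt{\rho/N}+o(1)\Big)\tau,\qquad\text{where }0.17<\tfrac14\sqrt{\rho/N}\le0.25 .
\]
As $|T|<0.04\,\tau$, the length of $e_0$ lies in $[\tau/8,\tau/2]$ for large $s$. There are finitely many edges, so one value of $s$ works for all of them. Take $\ell_S=\tau/(8K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}, Item~\ref{item:lower}]
Put $K=\sqrt k/192$, so that $\eps=16/k$. If $K<3$, the statement holds because the quality is always at least $1$. Otherwise take $D=\lfloor\log_2n\rfloor\ge\log n$. Then $\beta\le n^{-2/k}\le k^{-2}\le1/4$. The graph of Claim~\ref{clm:bridges}, padded with isolated vertices, has $m\ge n^{1+2/k}/40$ edges. Since $n^{1/k}\ge k\ge40K^2$, we have $m/K^2\ge n^{1+1/k}$. Proposition~\ref{prop:spd} and Lemma~\ref{lem:shatter} now give quality at least $K^4/34=\Omega(k^2)$.
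\end{proof}

\subsection{Proof of the Upper Bound}

Throughout this subsection, $n$ and $k$ are as in Theorem~\ref{thm:manifold}, and $t:=6\sqrt k$.

\subsubsection{Covering Nearby Pairs}

\begin{lemma}\label{lem:cover}
There is an integer $1\le\sigma=O(n^{1/k}\log n)$ with the following property. Let $f$ map a set $U$ of size at most $n$ to a Hadamard manifold, and let $r>0$. Then there is a family $\cC$ of nonempty subsets of $U$ such that:
\begin{enumerate}
\item $f(C)$ has diameter at most $tr$ for every $C\in\cC$;
\item any two distinct $u,v\in U$ with $d(f(u),f(v))\le r$ lie in a common member of $\cC$;
\item $\sum_{C\in\cC}|C|\le\sigma|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=|U|$, which we may assume is at least $2$, and let $\gamma=1/(2k)$. We add sets to $\cC$ one at a time. At each step, let $F$ be the graph of pairs at distance at most $r$ that are not yet covered, and let $m$ be its number of edges. If $m\le s$, add each edge as a set and stop.

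Otherwise, put $\Delta=\lceil m/s\rceil\le2m/s$. Split each vertex $u$ into $\lceil\deg(u)/\Delta\rceil$ copies, and distribute its edges so that each copy gets at most $\Delta$. The resulting graph $F'$ has $m$ edges and at most $3s$ vertices. Each copy of $u$ is mapped to $f(u)$. Write $\lambda(W)$ for the largest adjacency eigenvalue of $F'[W]$. The average degree of $F'$ is at least $\Delta/3$, and so is $\lambda(V(F'))$.

\emph{A subgraph with a spectral gap.}
Choose a nonempty $W$ that maximizes $\lambda(W)/|W|^\gamma$. Then $F'[W]$ is connected, since otherwise one of its components would do better. Let $A$ be its adjacency matrix, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and positive unit Perron vector $\phi$. Comparing $W$ with $V(F')$ gives
\begin{equation}\label{eq:lambda}
\lambda_1\ge\frac{\Delta}{3(3s)^\gamma}.
\end{equation}
An eigenvector $\psi$ for $\lambda_2$ is orthogonal to $\phi$, so it takes both signs. We may assume that $W_+=\{\psi>0\}$ has size at most $|W|/2$. The positive part $\psi_+$ satisfies $A\psi_+\ge\lambda_2\psi_+$ on $W_+$. By the choice of $W$,
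\[
\lambda_2\le\lambda(W_+)\le2^{-\gamma}\lambda_1\le(1-\gamma/2)\lambda_1.
\]
The measure $\mu(u,v)=\phi_uA_{uv}\phi_v/\lambda_1$ has marginal $\pi(u)=\phi_u^2$, and its transition matrix is similar to $A/\lambda_1$. Its spectral gap is therefore at least $\gamma/2$.

\emph{A dense subgraph of small diameter.}
Fact~\ref{fact:poincare} gives a point $o$ with $\sum_u\pi(u)d(f(u),o)^2\le r^2/\gamma$. Let $W'=\{u\in W:d(f(u),o)\le2r/\sqrt\gamma\}$. By Markov's inequality, $\pi(W\setminus W')\le1/4$, so $\mu(W'\times W')\ge1/2$. Using the restriction of $\phi$ to $W'$ as a test vector gives $\lambda(W')\ge\lambda_1/2$.

Let $h$ be the largest ratio of edges to vertices among induced subgraphs of $F'[W']$, and let $W''$ attain it. By repeatedly removing a vertex of minimum degree, we can orient $F'[W']$ with out-degrees at most $2h$. The adjacency matrix of this orientation has row sums at most $2h$ and column sums at most $\Delta$, so its norm is at most $\sqrt{2h\Delta}$. Hence $\lambda(W')\le2\sqrt{2h\Delta}$, and \eqref{eq:lambda} gives
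\[
h\ge\frac{\lambda_1^2}{32\Delta}\ge\frac{m}{288\,s\,(3s)^{1/k}}.
\]
Add to $\cC$ the set $C$ of vertices that have a copy in $W''$. The diameter of $f(C)$ is at most $4r/\sqrt\gamma\le tr$.

\emph{Total size.}
If $C$ covers $j$ of the $m$ remaining pairs, then $j\ge h|W''|\ge h|C|$. So
\[
|C|\le288\,s\,(3s)^{1/k}\cdot\frac jm .
\]
Over all steps, the ratios $j/m$ sum to at most $\sum_{i\le s^2}1/i=O(\log n)$. The last step adds at most $2s$ to the total size.
\end{proof}

\subsubsection{Counting and Sandwiching}

\begin{definition}
Let $G$ be a multigraph on at most $n$ vertices. A pair $(U,T)$, consisting of a vertex set and an edge set, is \emph{admissible} if there are $U'\subseteq U$ and a family $\cC$ of nonempty subsets of $U$, with $\sum_{C\in\cC}|C|\le\sigma|U|$, such that $T$ is the set of edges that meet $U'$ and are contained in no member of $\cC$.
\end{definition}

\begin{claim}\label{clm:count}
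There are at most $n^{6\sigma s}$ admissible pairs with $|U|=s$.
\end{claim}

\begin{proof}
There are at most $(2n)^s\le n^{2s}$ choices for $(U,U')$. The family $\cC$ can be written as a string of length $2\sigma s$ whose symbols are vertices or a separator. There are at most $(n+1)^{2\sigma s}\le n^{4\sigma s}$ such strings.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $G$ be an unweighted multigraph on at most $n$ vertices, with minimum degree at least $\delta>0$ and spectral gap at least $\gamma\in(0,1]$. Put $\Lambda=40t^2\sigma\gamma^{-1}\log_2n$ and $p=\min\{1,\Lambda/\delta\}$. Then $G$ has a subgraph $H$ with at most $2p|E(G)|$ edges, each of weight $1/p$, such that every map $f$ to a Hadamard manifold satisfies
\begin{equation}\label{eq:twosided}
\frac{\cE_G(f)}{4t^2}\le\cE_H(f)\le3t^2\,\cE_G(f).
\end{equation}
\end{lemma}

\begin{proof}
If $p=1$, take $H=G$. Otherwise keep each edge independently with probability $p$. Write $w_H(T)$ for the weight that $H$ gives to an edge set $T$, and put $\eta=\gamma/(4t^2)$.

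For an admissible pair with $|U|=s\ge1$, apply Fact~\ref{fact:chernoff} with $a=10\sigma s\log_2n$. Note that $a/p=\eta\delta s\le\eta\vol(U)$. By Claim~\ref{clm:count}, except with probability $\sum_{s\ge1}2n^{-4\sigma s}<1/4$, all admissible pairs satisfy
\begin{equation}\label{eq:adm}
\tfrac12|T|-\eta\vol(U)\le w_H(T)\le2|T|+\eta\vol(U).
\end{equation}
(If $U$ is empty, then so is $T$.) By Markov's inequality, the size bound holds with probability at least $1/2$. Fix an outcome where both hold.

Now let $f$ be arbitrary. Fact~\ref{fact:poincare} gives a point $o$ with
\begin{equation}\label{eq:center}
\sum_u\deg(u)\,d(f(u),o)^2\le\cE_G(f)/\gamma .
\end{equation}
For $r>0$, let $U_r=\{u:d(f(u),o)>r\}$, and let $L_r$ be the set of edges longer than $r$. Apply Lemma~\ref{lem:cover} to $U_r$ at scale $r$ to get a family $\cC_r$. Let $T_r$ be the set of edges that meet $U_{2r}$ and are contained in no member of $\cC_r$. Then $(U_r,T_r)$ is admissible, and we claim that
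\begin{equation}\label{eq:sandwich}
L_{tr}\subseteq T_r\subseteq L_r .
\end{equation}
An edge outside $T_r$ either misses $U_{2r}$, and so has length at most $4r\le tr$, or lies in a member of $\cC_r$. This gives the first inclusion. For the second, take an edge of length at most $r$. If both endpoints lie in $U_r$, then it is covered by $\cC_r$. If not, the triangle inequality shows that it misses $U_{2r}$.

Combining \eqref{eq:adm} and \eqref{eq:sandwich}, for every $r>0$ we have
\[
w_H(L_{tr})\le2|L_r|+\eta\vol(U_r)\qquad\text{and}\qquad w_H(L_r)\ge\tfrac12|L_{tr}|-\eta\vol(U_r).
\]
Integrate both inequalities against $2r\,dr$. By \eqref{eq:center}, the term $\eta\vol(U_r)$ contributes at most $\cE_G(f)/(4t^2)$. Therefore
\[
\frac{\cE_H(f)}{t^2}\le\Big(2+\frac1{4t^2}\Big)\cE_G(f)\qquad\text{and}\qquad\cE_H(f)\ge\Big(\frac1{2t^2}-\frac1{4t^2}\Big)\cE_G(f),
\]
which imply \eqref{eq:twosided}.
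\end{proof}

The spectral gap affects the size of $H$ but not its quality. So we can afford a standard expander decomposition.

\subsubsection{From Expanders to Weighted Graphs}

The last two reductions follow \cite{BK96,ST11}.

\begin{lemma}\label{lem:multi}
Every unweighted multigraph with $n'\le n$ vertices and at most $n^2$ edges has a reweighted subgraph that satisfies \eqref{eq:twosided}, has weights at most $n^2$, and has $O(n'\,k\,n^{1/k}\log^5n)$ edges.
\end{lemma}

\begin{proof}
Let $m$ be the number of edges, and put $\delta=m/(4n')$ and $\kappa=1/(8\log_2(2n^2))$. Start with all vertices in one piece. Apply the following operations as long as possible, always using current degrees.
\begin{itemize}
\item Delete a vertex of degree less than $\delta$.
\item Suppose that a set $S$ has at most half the volume of its piece, and fewer than $\kappa\vol(S)$ edges leave $S$. Delete these edges and make $S$ a separate piece.
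\end{itemize}
The first operation deletes at most $m/4$ edges in total. For the second, charge $\kappa$ to each half-edge in $S$. A half-edge is charged at most $\log_2(2m)$ times, since the volume of its piece drops by at least half each time. So this operation also deletes at most $m/4$ edges.

Every final piece has minimum degree at least $\delta$ and conductance at least $\kappa$. By Cheeger's inequality, its gap is at least $\gamma=\kappa^2/2$. Apply Lemma~\ref{lem:sample} to each piece, where now $\Lambda=O(kn^{1/k}\log^4n)$. Together the pieces keep at most $2pm\le8\Lambda n'$ edges, each of weight $1/p\le n^2$. Repeat on the deleted edges. After $O(\log n)$ rounds, every edge belongs to exactly one piece. Summing \eqref{eq:twosided} over the pieces finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}, Item~\ref{item:upper}]
At the cost of a factor $2$ in quality, assume that all weights are powers of two. Let $F$ be a maximum-weight spanning forest of $G$, and put $b=\lceil\log_2(2n^5)\rceil$. For each integer $i$, the edges of weight at least $2^i$ have the same connected components in $G$ as in $F$. Let $c_i$ be the number of these components. Let $\pi_i$ send each vertex to a fixed representative of its component at level $i+b$.

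For every edge $\{u,v\}$ of weight $2^i$ with $\pi_i(u)\ne\pi_i(v)$, put an edge $\{\pi_i(u),\pi_i(v)\}$ into a multigraph $G_i$. A non-isolated vertex of $G_i$ represents a component that has merged with another one by level $i$. So $G_i$ has at most $2(c_{i+b}-c_i)$ such vertices, and these numbers sum to at most $2bn$.

Apply Lemma~\ref{lem:multi} to each $G_i$, without its isolated vertices, to get $H_i$. Put $\widetilde G=\sum_i2^iG_i$ and $\widetilde H=\sum_i2^iH_i$; this pair satisfies \eqref{eq:twosided}. Obtain $H'$ from $\widetilde H$ by moving each edge back to its original endpoints, and let $H=H'+F$. Then $H$ is a reweighted subgraph of $G$ with $O(kn^{1+1/k}\log^6n)$ edges.

Fix $f$, and omit it from the notation for energies. A vertex $u$ is joined to $\pi_i(u)$ by a path in $F$ whose edges have weight at least $2^{i+b}$. By Cauchy--Schwarz,
\[
d(f(u),f(\pi_i(u)))^2\le n\,2^{-i-b}\,\cE_F .
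\]
So if moving an edge $e$ of $G$ to its representatives changes its length by $x_e$, then $w_ex_e^2\le4n2^{-b}\cE_F$. This includes edges whose length becomes zero. There are at most $n^2/2$ edges, and reweighting multiplies each weight by at most $n^2$. The triangle inequality in $\ell_2$ and the choice of $b$ give
\[
\Big|\sqrt{\cE_G}-\sqrt{\cE_{\widetilde G}}\Big|\le\sqrt{\cE_F}\qquad\text{and}\qquad\Big|\sqrt{\cE_{H'}}-\sqrt{\cE_{\widetilde H}}\Big|\le\sqrt{\cE_F}.
\]
Since $\cE_F\le\min\{\cE_G,\cE_H\}$, it follows that
\begin{align*}
\cE_H&\le2\cE_{\widetilde H}+3\cE_F\le6t^2\cE_{\widetilde G}+3\cE_F\le27t^2\cE_G,\\
\cE_G&\le2\cE_{\widetilde G}+2\cE_F\le8t^2\cE_{\widetilde H}+2\cE_F\le18t^2\cE_H.
\end{align*}
After multiplying its weights by $18t^2$, the graph $H$ has quality $O(t^4)=O(k^2)$.
\end{proof}

\section{Sparsifiability over Uniformly Convex Spaces}\label{sec:banach}

The main step toward Theorem~\ref{thm:banach} is the following construction.

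\begin{proposition}\label{prop:cuts}
Let $g$ be a sufficiently large power of $4$, and put $r=2\log_2g$. For every integer $a\ge1$, there are a simple $2^a$-regular graph $G$ on $n\le\exp(O_g(a^r))$ vertices and a random vertex subset with the following properties.
\begin{enumerate}
\item Every edge is cut with the same probability $p>0$.
\item Any two distinct edges are both cut with probability at most $2p/\sqrt g$.
\end{enumerate}
\end{proposition}

Let $\RM(d,M)$ be the space of functions $\F_2^M\to\F_2$ of degree at most $d$. For $d<M$, its dual code is $\RM(M-d-1,M)$, whose minimum distance is $2^{d+1}$. We also need the optimal analysis of Reed--Muller testing.

\begin{theorem}[{\cite[Theorem~1]{BKSSZ10}}]\label{thm:bkssz}
There is an absolute constant $\eps_1>0$ with the following property. Let $0\le d<M$, and let $z:\F_2^M\to\F_2$ have relative Hamming distance $\delta$ from $\RM(d,M)$. If $W$ is a uniformly random affine subspace of dimension $d+1$, then
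\[
\Pr\Big[\sum_{w\in W}z(w)=1\Big]\ge\min\{2^d\delta,\eps_1\}.
\]
\end{theorem}

\subsection{A Quadratic Base Graph}

Our base graph is a coset graph of a unipotent group, similar to the algebraic graphs of large girth in \cite{LU95}. Take the algebra over $\F_{2^a}$ generated by noncommuting variables $\mathsf x,\mathsf y$, in which $\mathsf x^2$, $\mathsf y^2$ and all words longer than $g$ are set to zero. It has a basis consisting of $1$ and $2g$ alternating words. The elements with constant term $1$ form a group $\Gamma$. Using their coefficients, we identify the set $\Gamma$ with $\F_2^M$, where $M=2ga$.

Consider the subgroups $\Gamma_{\mathsf x}=\{1+c\mathsf x\}$ and $\Gamma_{\mathsf y}=\{1+c\mathsf y\}$, where $c$ ranges over $\F_{2^a}$. Let $B$ be the bipartite graph on their left cosets in which each $\omega\in\Gamma$ is an edge joining $\omega\Gamma_{\mathsf x}$ to $\omega\Gamma_{\mathsf y}$. It is $2^a$-regular.

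\begin{claim}\label{clm:base}
The graph $B$ has girth greater than $g$. Moreover, there are maps $P_{\mathsf x},P_{\mathsf y}:\F_2^M\to\F_2^M$ of degree at most two whose nonempty fibers are exactly the left cosets of $\Gamma_{\mathsf x}$ and $\Gamma_{\mathsf y}$, respectively.
\end{claim}

\begin{proof}
A cycle of length $j\ge2$ gives an identity $(1+c_1\mathsf x)(1+c_2\mathsf y)\cdots(1+c_j\mathsf y)=1$ with all $c_i\ne0$. If $j\le g$, the left side has the nonzero coefficient $c_1\cdots c_j$ on a word of length $j$, which is impossible.

Let $\omega_{\mathsf x}$ be the coefficient of $\mathsf x$ in $\omega$, and put $P_{\mathsf x}(\omega)=\omega(1+\omega_{\mathsf x}\mathsf x)$. This is the unique element of $\omega\Gamma_{\mathsf x}$ whose coefficient of $\mathsf x$ is zero. It has degree at most two because field multiplication is bilinear over $\F_2$. Define $P_{\mathsf y}$ in the same way.
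\end{proof}

Let $A=\F_2^\Gamma/\RM(M-r-1,M)$. Its dimension is $\dim\RM(r,M)\le(M+1)^r$. For $c\in A$, let $\|c\|$ be the least Hamming weight of a representative. We identify vectors in $\F_2^\Gamma$ with edge sets of $B$, and call an edge set \emph{even} if all its vertex degrees are even.

\begin{claim}\label{clm:distance}
If $c\in A$ is nonzero and is represented by an even edge set, then $\|c\|>g$.
\end{claim}

\begin{proof}
Let $z$ be an even representative, and suppose that another representative $z'$ has at most $g$ edges. Then $z'$ is a nonempty forest, so it has a vertex of odd degree. By symmetry, assume that this vertex is a coset of $\Gamma_{\mathsf x}$.

Let $O$ be the set of values that $P_{\mathsf x}$ takes an odd number of times on $z'$. Then $1\le|O|\le g$. The dual of $\RM(r/2,M)$ has minimum distance $2g$, so some polynomial $\phi$ of degree at most $r/2$ sums to $1$ over $O$. Hence $\phi\circ P_{\mathsf x}$ sums to $1$ over $z'$. It sums to $0$ over $z$, because $z$ is even. But $\phi\circ P_{\mathsf x}$ has degree at most $r$, so it is orthogonal to $z+z'\in\RM(M-r-1,M)$. This is a contradiction.
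\end{proof}

\subsection{The Lift and Its Cuts}

\begin{proof}[Proof of Proposition~\ref{prop:cuts}]
Let $s_\omega\in A$ be the class of the single edge $\omega$. Form a graph on $V(B)\times A$ in which the edge $(\omega,x)\in\Gamma\times A$ joins $(\omega\Gamma_{\mathsf x},x)$ to $(\omega\Gamma_{\mathsf y},x+s_\omega)$. Let $G$ be one connected component. It is simple and $2^a$-regular, and it has at most $2^{M+1}\cdot2^{(M+1)^r}=\exp(O_g(a^r))$ vertices.

Suppose that $(\omega,x)$ and $(\omega,x')$ are distinct edges of $G$. A path from $(\omega\Gamma_{\mathsf x},x)$ to $(\omega\Gamma_{\mathsf x},x')$ projects to a closed walk in $B$. The edges used an odd number of times form an even set that represents $x+x'$. By Claim~\ref{clm:distance},
\begin{equation}\label{eq:fiber}
\|x+x'\|\ge g\qquad\text{and}\qquad\|x+x'+s_\omega\|\ge g .
\end{equation}

Let $W\subseteq\F_2^M$ be a uniformly random affine subspace of codimension $r$. Its indicator has degree $r$, so summation over $W$ defines a linear functional $\chi:A\to\F_2$. Put $\alpha=2^{-r}=g^{-2}$. For distinct $\omega,\omega'$, we have
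\[
\Pr[\chi(s_\omega)=1]=\alpha\qquad\text{and}\qquad\Pr[\chi(s_\omega)=\chi(s_{\omega'})=1]\le\alpha^2 .
\]
If $\|c\|\ge g$, then Theorem~\ref{thm:bkssz} with $d=M-r-1$ gives $\Pr[\chi(c)=1]\ge\min\{\alpha g/2,\eps_1\}=1/(2g)$ for large $g$.

Let $h:A\to\F_2^J$ consist of $J=g^{3/2}$ independent copies of $\chi$, and let $y\in\F_2^J$ be uniform and independent of $h$. Our random subset consists of the vertices $(v,x)$ with $h(x)=y$. The edge $(\omega,x)$ is cut exactly when $h(s_\omega)\ne0$ and $y\in\{h(x),h(x+s_\omega)\}$. Since $J\alpha=1/\sqrt g$, this has probability
\[
p=2^{1-J}\big(1-(1-\alpha)^J\big)\ge\frac{2^{1-J}}{2\sqrt g}.
\]
It remains to show that two distinct edges $(\omega,x)$ and $(\omega',x')$ are both cut with probability at most $2^{1-J}/g$. Given $h$, at most two values of $y$ cut the first edge. So it suffices to find an event, depending only on $h$ and of probability at most $1/g$, that is necessary for both edges to be cut.
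\begin{enumerate}
\item If $\omega\ne\omega'$, we need $h(s_\omega)\ne0$ and $h(s_{\omega'})\ne0$. A union bound over pairs of coordinates of $h$ gives probability at most $J^2\alpha^2=1/g$.
\item If $\omega=\omega'$, we need $h(x+x')=0$ or $h(x+x'+s_\omega)=0$. By \eqref{eq:fiber}, this has probability at most $2(1-1/(2g))^J\le2\exp(-\sqrt g/2)\le1/g$ for large $g$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Constructing the Space}

We use three standard properties of the complex interpolation space $X_\theta=[X_0,X_1]_\theta$ \cite[Chapters~4 and~5]{BL76}.
\begin{enumerate}
\item[(I1)] $\|z\|_\theta\le\|z\|_0^{1-\theta}\|z\|_1^\theta$ for $z\in X_0\cap X_1$.
\item[(I2)] A linear map with norms $C_0$ and $C_1$ between the endpoint spaces has norm at most $C_0^{1-\theta}C_1^\theta$ between the interpolated spaces.
\item[(I3)] $[\ell_2^n(X_0),\ell_s^n(X_1)]_\theta=\ell_{s'}^n(X_\theta)$ isometrically, for $s\in\{2,\infty\}$ and $\frac1{s'}=\frac{1-\theta}2+\frac\theta s$.
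\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Take a graph $G=(V,E)$ from Proposition~\ref{prop:cuts}, with its finite probability space $\Omega$. Let $T_e\subseteq\Omega$ be the event that $e$ is cut, and put $L=(\sqrt g/2)^{1/2}$. For $S\subseteq E$, define two norms on $\mathbb C^\Omega$ by
\[
\|z\|_0=\|z\|_{L_2(\Omega)}\qquad\text{and}\qquad\|z\|_1=\max\Big\{\|z\|_0,\ L\max_{e\in S}\|z\mathbf 1_{T_e}\|_0\Big\}.
\]
There are countably many triples $(g,a,S)$, and we take one such block for each. For $i=0,1$, let $X_i$ be the $\ell_2$-sum of the blocks under $\|\cdot\|_i$. Then $X_0$ is a Hilbert space and $X_1\subseteq X_0$. Put $\theta=1-2/q$, and let $X$ consist of the real sequences in $X_\theta$.

Finitely supported sequences are dense in $X_1$, hence in $X_\theta$. Sign changes are isometries of both endpoint spaces, hence of $X_\theta$. So the coordinate vectors form a $1$-unconditional basis of $X$. The map $(x,y)\mapsto(\frac{x+y}2,\frac{x-y}2)$ has norm $2^{-1/2}$ on $\ell_2^2(X_0)$ and norm $1$ on $\ell_\infty^2(X_1)$. By (I2) and (I3), it has norm at most $2^{-1/q}$ on $\ell_q^2(X)$, which is \eqref{eq:clarkson}.

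\emph{The lower bound.}
In the block for $(g,a,S)$, let $f_S(u)$ be $p^{-1/2}$ times the indicator of the event that $u$ lies in the random subset. For $e=\{u,v\}$, put $z_e=f_S(u)-f_S(v)$. Then $|z_e|=p^{-1/2}\mathbf 1_{T_e}$. By Proposition~\ref{prop:cuts}, $\|z_e\|_0=1$, and $\|z_e\mathbf 1_{T_{e'}}\|_0\le1/L$ for every $e'\ne e$.

If $e\notin S$, then $\|z_e\|_1=1$, and (I1) gives $\|z_e\|_X\le1$. If $e\in S$, then $\|z_e\|_1=L$, and (I1) gives $\|z_e\|_X\le L^\theta$. In this case the functional $\ip{\cdot}{z_e}$ has norm $1$ on $X_0$. Since $z_e$ is supported on $T_e$, it has norm at most $1/L$ on $X_1$. By (I2), its norm on $X$ is at most $L^{-\theta}$, so $\|z_e\|_X\ge L^\theta$. Thus $G$ is $K$-shattered by $X$ with $K=L^\theta$, provided $K\ge2$.

Given $Q\ge2$, choose $g$ with $K^4>34Q$ and $\log g=O_q(\log Q)$. By Lemma~\ref{lem:shatter}, every sparsifier of quality $Q$ has more than $n2^{a-1}/K^2$ edges. As $a\to\infty$, we have $n\to\infty$ and $a=\Omega_g((\log n)^{1/r})$. So for large $a$, this number is at least $n\exp((\log n)^c)$ with $c=1/(2r)=\Omega_q(1/\log Q)$.

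\emph{The complete graph.}
This part is Pisier's argument~\cite{Pis10}. Let $P$ be the random walk matrix of a regular graph on $n$ vertices, and let $P_0$ be the matrix with all entries $1/n$. Let $\lambda$ be the Euclidean operator norm of $P-P_0$. For all large $n$, there are expanders of degree $O_q(1)$ with $\lambda^{1-\theta}2^\theta\le1/2$; for smaller $n$, we keep the complete graph.

The operator $P-P_0$ has norm $\lambda$ on $\ell_2^n(X_0)$ and norm at most $2$ on $\ell_2^n(X_1)$. So its norm on $\ell_2^n(X)$ is at most $1/2$. Translate a map $f$ so that it has mean zero. Then $\|f\|\le2\|f-Pf\|$ in $\ell_2^n(X)$. By convexity and the triangle inequality,
\begin{align*}
\tfrac14\|f\|^2&\le\sum_{u,v}P(u,v)\|f(u)-f(v)\|_X^2\le4\|f\|^2,\\
\|f\|^2&\le\frac1n\sum_{u,v}\|f(u)-f(v)\|_X^2\le4\|f\|^2 .
\end{align*}
After rescaling, the expander is a sparsifier of the complete graph with quality $64$.
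\end{proof}

\end{document}
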